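# A short proof of higher Hölder regularity for parabolic nonlocal double phase equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the space-time Hölder estimate of Giacomoni, Kumar and Sreenadh for bounded weak solutions of parabolic nonlocal double phase equations. The spatial estimate follows from a single test function in doubled variables, chosen near the largest scale at which the estimate could fail. The proof uses no iteration, no embedding theorem, no viscosity theory and no prior continuity of the solution.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be open and let $I=(T_0,T_1]$. Assume that
$$2\le p\le q<\infty,\qquad s_1,s_2\in(0,1),\qquad qs_2\le\sigma:=ps_1 .$$
Write $[\xi]^{p-1}=|\xi|^{p-2}\xi$. We consider $\partial_tu+\mathcal Lu=f$ in $\Omega\times I$, where $f\in L^\infty_{\rm loc}(\Omega\times I)$ and
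$$
\langle\mathcal Lv,\zeta\rangle=\iint_{\mathbb R^{2N}}\left(\frac{[v(x)-v(y)]^{p-1}}{|x-y|^{N+ps_1}}+a(x,y)\frac{[v(x)-v(y)]^{q-1}}{|x-y|^{N+qs_2}}\right)(\zeta(x)-\zeta(y))\,dx\,dy .
$$
The coefficient $a$ is measurable, bounded, nonnegative and symmetric. It is also *locally translation invariant*: $a(x+h,y+h)=a(x,y)$ whenever $x,y\in\Omega$ and $|h|$ is less than the distances of $x$ and $y$ to $\partial\Omega$. This is assumption (A.1) of [4].

Let $u\in L^\infty_{\rm loc}(I;L^\infty(\mathbb R^N))$ be a local weak solution in the sense of [4]. We use only two parts of that definition. First, $u\in L^p(J;W^{s_1,p}_{\rm loc}(\Omega))\cap C(J;L^2_{\rm loc}(\Omega))$ for every $J=[t_1,t_2]\subset I$. Second,
$$
\int\big(u(x,t_2)-u(x,t_1)\big)\zeta\,dx=\int_{t_1}^{t_2}\Big(\int f\zeta\,dx-\langle\mathcal Lu,\zeta\rangle\Big)dt \tag{1}
$$
for every bounded $\zeta\in W^{s_1,p}(\mathbb R^N)$ with compact support in $\Omega$. These time-independent test functions are admissible in [4], because $q\ge p$ and $qs_2\le\sigma$ imply that they also belong to $W^{s_2,q}(\mathbb R^N)$.

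Set
$$
\Theta=\min\Big\{1,\frac{\sigma}{p-1}\Big\},\qquad
\Gamma=\frac{\Theta}{\sigma-(p-2)\Theta}=
\begin{cases}\dfrac1{\sigma-(p-2)}&\text{if }\sigma\ge p-1,\\[2mm] 1&\text{if }\sigma<p-1,\end{cases}
$$
and $Q_{R,T}=B_R(x_0)\times(t_0-T,t_0]$.

**Theorem.** *Let $0<\alpha<\Theta$ and $0<\gamma<\Gamma$. If $\Theta<1$, the value $\alpha=\Theta$ is also allowed. Then $u$ is locally $\alpha$-Hölder continuous in space and locally $\gamma$-Hölder continuous in time.*

*More precisely, let $Q_{2R,2R^\sigma}\Subset\Omega\times I$ with $R\le R_0$, and put*
$$
M=1+\|u\|_{L^\infty(\mathbb R^N\times[t_0-R^\sigma,t_0])}+\|f\|_{L^\infty(Q_{R,R^\sigma})}^{1/(p-1)},\qquad m=1+\frac{p(q-2)}{1-s_1}.
$$
*Then for all $(x,t),(y,t')\in Q_{R/4,R^\sigma/4}$,*
$$
|u(x,t)-u(y,t')|\le CM^{m}\left[\Big(\frac{|x-y|}{R}\Big)^\alpha+\Big(\frac{|t-t'|}{R^\sigma}\Big)^\gamma\right], \tag{2}
$$
*where $C$ depends only on $N,p,q,s_1,s_2,\alpha,\gamma,\|a\|_\infty$ and $R_0$.*

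This contains the main result of Giacomoni, Kumar and Sreenadh [4, Theorem 2.1]. There the two terms carry the powers $M^{qj_\infty/p}$ and $M^{q(\gamma(p-2)+1)j_\infty/p}$, for some integer $j_\infty=j_\infty(N,p,s_1,\alpha)$. Since $M\ge1$, estimate (2) gives this with $j_\infty=\lceil p^2/(1-s_1)\rceil$.

The bound on $R$ is not displayed in the statement in [4], but the proof there is for $R<1$, and some bound is necessary. Indeed, for $p=q=2$ and $a=0$, the function $u=\sin x_1$ is a solution with bounded $f$ in every ball, and a constant independent of $R$ would force it to be constant.

### Previous proofs

Two methods are known for results of this kind.

*Iterated difference quotients.* This method was developed for the fractional $p$-Laplacian by Brasco, Lindgren and Schikorra [2], and for its parabolic version by Brasco, Lindgren and Strömqvist [3]. The proof in [4] follows it. It needs a Caccioppoli inequality, a Moser-type iteration to reach the exponents below $s_1$, a second iteration to reach those below $\Theta$, and Besov and Campanato-type embeddings.

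*The Ishii–Lions method* [5]. Biswas and Topp [1] adapted it to the stationary fractional $p$-Laplacian and to stationary double phase problems. Jesus, Sobral and Urbano [6] and Prasad [9] treated parabolic fractional $p$-Laplace equations, and [9] states double phase extensions without proof. This is the simplest previous approach that we know. For weak solutions it has four stages:

1. continuity is imported from De Giorgi theory, for example from [8];
2. weak solutions are shown to satisfy viscosity inequalities;
3. the concavity of the modulus of continuity is exploited on a narrow cone of jumps;
4. the Hölder exponent is raised by a bootstrap.

This method also reaches the spatial endpoint $\alpha=\Theta$ when $\sigma\ne p-1$; see [1, 9]. That includes Lipschitz estimates, which are not part of the theorem of [4] and which we do not claim.

### What is new

The contribution of this paper is a proof that needs none of these four stages and quotes no regularity result. It rests on three observations.

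* Variables can be doubled directly in the weak formulation. An essential supremum then replaces the maximum point, so neither continuity nor viscosity solutions are needed.
* We compare $u(x,t)-u(y,t)$ with one paraboloid for each scale $r$, and work near the largest scale at which the comparison fails. The final exponent is then already available at larger scales, so there is no bootstrap.
* Two consecutive increments of step $h$ add up to one increment of step $2h$, and $2^\alpha<2$. This replaces the cone estimate.

The explicit power of $M$ and the endpoint $\alpha=\Theta<1$, which are not in [4], are by-products.

Several ingredients are borrowed. The penalised difference and the separation of short and long jumps come from the Ishii–Lions method [5, 1]. Doubling variables in a weak formulation goes back to Kruzhkov [7]. Comparing the steps $h$ and $2h$ is the classical device behind Marchaud's inequality. The time estimate is a streamlined form of the argument in [3, 4].

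## 2. Normalisation

Write
$$s=s_1,\qquad d\nu=|z|^{-N-\sigma}dz,\qquad \delta_zv(x)=v(x)-v(x+z).$$

Replace $u$ by $M^{-1}u(x_0+Rx,t_0+R^\sigma t)$. We may then assume $|u|\le1$ on $\mathbb R^N\times[-1,0]$. In the rescaled equation the $p$-term is multiplied by $M^{p-2}$, the source is bounded by $R_0^\sigma M^{p-2}$ on $B_1\times(-1,0)$, and the coefficient is
$$\tilde a(x,y)=M^{q-2}R^{\sigma-qs_2}\,a(x_0+Rx,x_0+Ry).$$
Translating in small steps inside the convex set $B_2$, we see that $\tilde a(x,y)=b(y-x)$ on $B_2\times B_2$ for some function $b$. By symmetry, $b$ is even.

Suppose $\zeta$ vanishes outside $B_1$. By symmetry, the part of the $q$-term with $|x-y|\ge1$ equals
$$
\int\zeta(x)\left(2\int_{|x-y|\ge1}\tilde a(x,y)\frac{[u(x)-u(y)]^{q-1}}{|x-y|^{N+qs_2}}\,dy\right)dx .
$$
The expression in parentheses is bounded by $CM^{q-2}$, and we absorb it into $f$. The rest of the $q$-term involves only points of $B_2$. Since $|\delta_zu|\le2$, what remains of the operator is
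$$
\mathcal E(u,\zeta)=\frac12\iint g(z,\delta_zu)\,\delta_z\zeta\,dx\,d\nu,
$$
where
$$
g(z,\xi)=2\Big(M^{p-2}+\mathbf 1_{\{|z|<1\}}\,b(z)\,|z|^{\sigma-qs_2}\min\{|\xi|,2\}^{q-p}\Big)[\xi]^{p-1}.
$$

The function $g$ is even in $z$ and odd in $\xi$. For a suitable $\Lambda=CM^{q-2}\ge1$, it satisfies $(p-1)|\xi|^{p-2}\le\partial_\xi g\le\Lambda|\xi|^{p-2}$ for a.e. $\xi$. Hence
$$
2^{2-p}(\xi-\eta)^{p-1}\le g(z,\xi)-g(z,\eta)\le\Lambda(|\xi|+|\eta|)^{p-2}(\xi-\eta)\qquad\text{for }\xi\ge\eta. \tag{3}
$$
Equation (1) becomes
$$
\int\big(u(x,t_2)-u(x,t_1)\big)\zeta\,dx=\int_{t_1}^{t_2}\Big(\int f\zeta\,dx-\mathcal E(u,\zeta)\Big)dt,\qquad |f|\le\Lambda, \tag{4}
$$
for $-1\le t_1<t_2\le0$ and all bounded $\zeta\in W^{s,p}(\mathbb R^N)$ vanishing outside $B_1$.

Finally, let $\Sigma=\{(x,z):x\in B_1\text{ or }x+z\in B_1\}$. Since $u$ is bounded and lies in $L^p(-1,0;W^{s,p}(B_2))$,
$$
\int_{-1}^0\iint_\Sigma|\delta_zu|^p\,dx\,d\nu\,dt<\infty. \tag{5}
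$$
We need no quantitative bound on this integral.

From now on, $c$ and $C$ are positive constants depending only on $N,p,s$ and the Hölder exponents. We often omit the variable $t$.

## 3. Testing the doubled equation

Put $U(x,y,t)=u(x,t)-u(y,t)$, so that $|U|\le2$, and
$$
H(z)=H(z;x,y,t)=g(z,\delta_zu(x))-g(z,\delta_zu(y)).
$$

**Lemma.** *Let $\Phi$ be smooth on $\mathbb R^{2N}\times[-1,0]$, with $\Phi\ge2$ outside $B_{3/4}\times B_{3/4}\times(-\frac34,0]$. Let $w=(U-\Phi)_+$ and $0<\rho<1$. For $j=1,2$, let $K_j(x,y,t)$ be the supremum of $|\nabla^j_{x,y}\Phi(\cdot,\cdot,t)|$ over the ball of radius $\rho$ about $(x,y)$. Then*
$$
\int_{-1}^0\iint w\left[\int_{|z|\ge\rho}H\,d\nu+\partial_t\Phi-2\Lambda-C\Lambda K_1^{p-2}K_2\,\rho^{p-\sigma}\right]dx\,dy\,dt\le0. \tag{6}
$$

*Proof.* Let $\delta_z^1$ and $\delta^2_z$ denote $\delta_z$ acting on $x$ and on $y$ respectively, and put
$$
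\mathcal B(U,w)=\frac12\sum_{i=1}^2\iiint g(z,\delta^i_zU)\,\delta^i_zw\,dx\,dy\,d\nu .
$$
The function $w$ vanishes outside $B_{3/4}\times B_{3/4}\times(-\frac34,0]$. Also $w=(U-\min\{\Phi,2\})_+$, and $\min\{\Phi,2\}$ is bounded and Lipschitz. So $w$ is bounded, and (5) gives $\delta^i_zw\in L^p(dx\,dy\,d\nu\,dt)$. In particular, almost all slices $w(\cdot,y,t)$ and $w(x,\cdot,t)$ are admissible in (4).

*The time derivative.* Let $0<\tau<\frac14$ and $t>-\frac34$. Apply (4) on $[t-\tau,t]$ with $\zeta=w(\cdot,y,t)$, and integrate in $y$. Subtract the same identity with $\zeta=w(x,\cdot,t)$, integrated in $x$. Since $g$ is odd in $\xi$, we obtain for a.e. $t$
$$
\iint\frac{U(t)-U(t-\tau)}\tau\,w(t)\,dx\,dy+\frac1\tau\int_{t-\tau}^t\mathcal B(U(t'),w(t))\,dt'\le2\Lambda\iint w(t)\,dx\,dy .
$$
Integrate this over $t\in(-\frac34,0)$. By convexity,
$$\big((U-\Phi)(t)-(U-\Phi)(t-\tau)\big)\,w(t)\ge\tfrac12w(t)^2-\tfrac12w(t-\tau)^2 .$$
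The right side has nonnegative integral in $t$, because $w=0$ for $t\le-\frac34$. We may therefore replace $U$ by $\Phi$ in the difference quotient.

Now let $\tau\to0$. By (3) and (5), the function $\mathbf 1_\Sigma\, g(z,\delta_zu)$ belongs to $L^{p/(p-1)}(dx\,d\nu\,dt)$, so its time averages converge to it in that space. Thus
$$
\int_{-1}^0\Big(\iint w\,(\partial_t\Phi-2\Lambda)\,dx\,dy+\mathcal B(U,w)\Big)dt\le0. \tag{7}
$$

*Long jumps.* If $Z=-Z$ is bounded away from $0$, the substitution $(x,z)\mapsto(x+z,-z)$ gives
$$
\frac12\int_Z\int g(z,\delta_zv)\,\delta_z\zeta\,dx\,d\nu=\int\zeta\int_Zg(z,\delta_zv)\,d\nu\,dx. \tag{8}
$$
Hence the part of $\mathcal B(U,w)$ with $|z|\ge\rho$ equals $\iint w\int_{|z|\ge\rho}H\,d\nu\,dx\,dy$.

*Short jumps.* Whenever $\delta^i_zw$ is nonzero, it has the sign of $\delta^i_zU-\delta^i_z\Phi$. Since $g$ is increasing in $\xi$,
$$g(z,\delta^i_zU)\,\delta^i_zw\ge g(z,\delta^i_z\Phi)\,\delta^i_zw .$$
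Integrate this over $Z=\{\varepsilon<|z|<\rho\}$ and apply (8) to the right side. We have $|\delta^i_{\pm z}\Phi|\le K_1|z|$ and $|\delta^i_z\Phi+\delta^i_{-z}\Phi|\le K_2|z|^2$. Pairing $z$ with $-z$ and using (3), we get
$$
\Big|\int_Zg(z,\delta^i_z\Phi)\,d\nu\Big|=\frac12\Big|\int_Z\big(g(z,\delta^i_z\Phi)-g(z,-\delta^i_{-z}\Phi)\big)d\nu\Big|\le C\Lambda K_1^{p-2}K_2\int_{|z|<\rho}|z|^p\,d\nu .
$$
The last integral equals $C\rho^{p-\sigma}$. Letting $\varepsilon\to0$ and inserting both parts in (7) proves (6). ∎

## 4. Regularity in space

**Proposition.** *Let $0<\alpha<1$ and $\alpha(p-1)\le\sigma$. Then*
$$
|u(x,t)-u(y,t)|\le C\Lambda^{1/(1-s)}|x-y|^\alpha\qquad\text{for a.e. }(x,y,t)\in B_{1/2}\times\mathbb R^N\times(-\tfrac12,0).
$$

*Proof.* Fix a smooth function $\psi:\mathbb R^N\times[-1,0]\to[0,2]$ with $\psi=0$ on $B_{1/2}\times[-\frac12,0]$ and $\psi=2$ outside $B_{3/4}\times(-\frac34,0]$. It satisfies
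$$|\delta_z\psi|\le C\min\{1,|z|\}\le C|z|^\alpha .$$
Let $L=C_0\Lambda^{1/(1-s)}$, where $C_0\ge2$ will be chosen at the end. Until then, no constant depends on $C_0$. For $r>0$ put
$$
\Phi_r(x,y,t)=Lr^\alpha\Big(1+\frac{|x-y|^2}{r^2}\Big)+\psi(x,t)+\psi(y,t).
$$

Call $r$ *good* if $U\le\Phi_r$ a.e. in $\mathbb R^{2N}\times(-1,0)$, and *bad* otherwise. If $r$ is good, then $|U|\le\Phi_r$ a.e., by symmetry in $x$ and $y$. Since $\Phi_r$ is continuous in $r$, a single exceptional null set serves for all good $r$. Every $r\ge1$ is good.

It suffices to prove that every $r$ is good. Indeed, the choice $r=|x-y|$ then gives $|U|\le2L|x-y|^\alpha+\psi(x)+\psi(y)$, and $\psi(y)\le C|x-y|^\alpha$ when $\psi(x)=0$.

**Step 1: the scale and the test function.** Suppose there are bad radii. Choose a bad $r$ larger than half their supremum. Then $r<1$, and every radius $\ge2r$ is good. Using the radius $\max\{2r,|x-y|\}$, we get
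$$
|U(x,y)|\le2L\max\{2r,|x-y|\}^\alpha+\psi(x)+\psi(y)\qquad\text{a.e.} \tag{9}
$$
Let $S=\operatorname{ess\,sup}(U-\Phi_r)\in(0,2]$. We apply the Lemma with
$$
\rho=L^{-1/p}r,\qquad \Phi=\Phi_r+(S-\rho)_+ .
$$
Then $w=(U-\Phi)_+$ is positive on a set of positive measure, and
$$U\le\Phi+\rho\qquad\text{a.e.} \tag{10}$$
We will show that the bracket in (6) is positive a.e. on $\{w>0\}$, which is a contradiction.

Fix a point $(x,y,t)$ with $w>0$. Below we use (9), (10) and $U\le\Phi_{2r}$ at points depending linearly on $(x,y,z)$. Each of these linear maps is onto $\mathbb R^{2N}$. By Fubini's theorem, after discarding a null set of $(x,y,t)$, the resulting inequalities hold for a.e. $z$.

Put
$$h=x-y,\qquad\mu=\Phi_r(x,y,t),\qquad G=\mu^{p-1}r^{-\sigma}.$$
Then
$$
U(x,y)>\mu\ge Lr^\alpha+\psi(x)+\psi(y),\qquad G\ge L^{p-1}r^{\alpha(p-1)-\sigma}\ge L. \tag{11}
$$
Moreover $|h|\le2r$. Otherwise (9) and $U>\Phi_r$ would give $1+T^2<2T^\alpha\le2T$ for $T=|h|/r$, which is impossible.

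By (3), $H(z)$ has the same sign as
$$
D(z):=\delta_zu(x)-\delta_zu(y)=U(x,y)-U(x+z,y+z).
$$
We estimate the positive and negative parts of $H$ separately.

**Step 2: the positive part.** Let $3r<|z|<4r$. Since $y+h=x$ and $2r$ is good,
$$
\begin{aligned}
U(x+z,y+z)+U(x+z+h,y+z+h)&=U(x+z+h,y+z)\\
&\le\Phi_{2r}(x+z+h,y+z)\le2^\alpha\mu+Cr .
\end{aligned}
$$
The last inequality holds because the two arguments differ by $2h$ and $\psi$ is Lipschitz. By (11), $r\le\mu/L$. So, if $C_0$ is large,
$$
D(z)+D(z+h)\ge(2-2^\alpha-C/L)\,\mu\ge2c_1\mu,\qquad c_1:=\tfrac14(2-2^\alpha)>0.
$$
Thus $z$ or $z+h$ belongs to the set
$$E=\{z':\ r<|z'|<6r,\ D(z')\ge c_1\mu\}.$$
It follows that $2|E|\ge|B_{4r}\setminus B_{3r}|$, and so $\nu(E)\ge cr^{-\sigma}$. Since $\rho<r$, the lower bound in (3) yields
$$
\int_{|z|\ge\rho}H_+\,d\nu\ge c\,\mu^{p-1}r^{-\sigma}=cG. \tag{12}
$$

**Step 3: the negative part.** Let $|z|\ge\rho$. From $U(x,y)>\Phi(x,y)$ and (10),
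$$
D(z)\ge\delta_z\psi(x)+\delta_z\psi(y)-\rho\ge-C\min\{1,|z|\}.
$$
From (9), (11) and $\max\{2r,|z|\}\le2r|z|/\rho$,
$$
|\delta_zu(x)|\le2L\max\{2r,|z|\}^\alpha+2\psi(x)+C|z|^\alpha\le C\mu\,(|z|/\rho)^\alpha .
$$
The same bound holds for $|\delta_zu(y)|$. Since $\alpha(p-2)\le\sigma-\alpha$, the upper bound in (3) gives
$$H_-(z)\le C\Lambda\mu^{p-2}(|z|/\rho)^{\sigma-\alpha}\min\{1,|z|\}.$$
Therefore
$$
\int_{|z|\ge\rho}H_-\,d\nu\le C\Lambda\mu^{p-2}\rho^{\alpha-\sigma}\int_{\mathbb R^N}\frac{\min\{1,|z|\}}{|z|^{N+\alpha}}\,dz\le C\Lambda L^{s-1}G. \tag{13}
$$
The integral is finite because $0<\alpha<1$. In the last step we used $\rho^\alpha\le\mu/L$ and $\rho^{-\sigma}=L^sr^{-\sigma}$.

**Step 4: conclusion.** Since $|h|\le2r$ and $\rho<r<1$, we have $K_j\le CLr^{\alpha-j}\le C\mu r^{-j}$ for $j=1,2$. Hence
$$
K_1^{p-2}K_2\,\rho^{p-\sigma}\le C(\rho/r)^{p-\sigma}G=CL^{s-1}G.
$$
By (11), we also have $|\partial_t\Phi|+2\Lambda\le C\Lambda\le C\Lambda L^{s-1}G$. Together with (12) and (13), these bounds show that the bracket in (6) is at least
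$$
\big(c-C\Lambda L^{s-1}\big)G=\big(c-CC_0^{\,s-1}\big)G .
$$
This is positive when $C_0=C_0(N,p,s,\alpha)$ is large, which contradicts (6). ∎

## 5. Regularity in time and proof of the Theorem

Put $A=\Lambda^{1/(1-s)}\ge\Lambda$. Recall that $u\in C([-1,0];L^2(B_1))$. For each exponent $\alpha$ in the Proposition and *every* $t\in[-\frac12,0]$, it follows that $u(\cdot,t)$ has a continuous representative on $B_{1/2}$ with
$$[u(\cdot,t)]_{C^{0,\alpha}(B_{1/2})}\le CA. \tag{14}$$
We use this representative. The Proposition covers every $\alpha$ allowed in the Theorem.

Let $0<\gamma<\Gamma$. Since $\Theta(p-1)=\min\{p-1,\sigma\}>\sigma-1$, we can choose $\beta\in(0,\Theta)$ so close to $\Theta$ that
$$
\sigma-1<\beta(p-1)<\sigma\qquad\text{and}\qquad \beta/\theta\ge\gamma,\quad\text{where }\theta:=\sigma-(p-2)\beta>0.
$$

Let $x\in B_{1/4}$ and $0<r\le\frac14$. Let $\zeta\ge0$ be a standard mollifier of integral one supported in $B_r(x)$, so that $\|\delta_z\zeta\|_{L^1}\le C\min\{1,|z|/r\}$. If $\delta_z\zeta(y)\ne0$, then $y$ or $y+z$ lies in $B_{1/2}$. Hence (3) and the Proposition with exponent $\beta$ give, for a.e. $t\in(-\frac12,0)$,
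$$
|\mathcal E(u,\zeta)|\le C\Lambda A^{p-1}\int|z|^{\beta(p-1)}\min\{1,|z|/r\}\,d\nu\le CA^p\,r^{\beta-\theta}.
$$
The integral converges by the choice of $\beta$. Since $\beta<\theta$, the source term $|\int f\zeta\,dx|\le\Lambda$ obeys the same bound.

By (14) with exponent $\beta$, the average $\int u(\cdot,t)\zeta$ differs from $u(x,t)$ by at most $CAr^\beta$. So (4) gives, for distinct $t,t'\in[-\frac12,0]$,
$$
|u(x,t)-u(x,t')|\le CA^p\,r^\beta\big(1+|t-t'|\,r^{-\theta}\big).
$$
Choose $r=\frac14|t-t'|^{1/\theta}$ and combine the result with (14). We obtain
$$
|u(x,t)-u(y,t')|\le C\Lambda^{p/(1-s)}\big(|x-y|^\alpha+|t-t'|^\gamma\big)
$$
for all $x,y\in B_{1/4}$ and $t,t'\in[-\frac12,0]$.

Since $\Lambda$ is a constant multiple of $M^{q-2}$, undoing the normalisation of Section 2 gives (2). Local Hölder continuity in $\Omega\times I$ follows by covering. ∎
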